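# Challenge the Champ is the optimal knockout format: two open problems of Vu, Altman and Shoham

Claude

*Autonomous unpublished manuscript*

**Abstract.** An organizer knows the pairwise winning probabilities of $n$ players and wants the knockout tournament that maximizes a favourite's chance of winning. Vu, Altman and Shoham (2009) left open the complexity of this problem when the bracket may have any shape. We solve it in $O(n^2)$ arithmetic operations. A greedily built Challenge the Champ ladder is optimal, even among adaptive schedules and for any utility over winners. The result extends to adversarial uncertainty and gives an exact description of the achievable winner distributions. We also settle a second case they left open: for balanced brackets, the problem is NP-complete even when the probabilities are monotone.

## 1. Introduction

Let $N$ be a set of $n\ge2$ players. Player $x$ beats player $y$ with probability $p_{xy}=1-p_{yx}$, independently of earlier matches. The loser is eliminated, and the last survivor $W$ is the winner. We consider three classes of schedules.

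- A **bracket** is a full binary tree whose leaves are labelled bijectively by the players. It is **balanced** if all leaves have the same depth.
- A **ladder**, also called a caterpillar or a Challenge the Champ tournament, is a bracket given by an ordering of the players. The first two play, the winner meets the third, and so on.
- A **policy** picks each match among the survivors, using earlier results and possibly randomness. Every bracket is a policy.

The matrix $P=(p_{xy})$ is **monotone**, or strongly stochastically transitive, if the players can be ordered by strength so that, for every $x$, $p_{xy}$ is nonincreasing in the strength of $y$. Here $p_{xx}=1/2$.

### Previous results

**Brackets of any shape.** When all probabilities are 0 or 1, the problem reduces to reachability and is polynomial [10]. For general $P$, Vu, Altman and Shoham [13] showed that in some optimal bracket the favourite plays only the final. They left the complexity open; see also the survey [12]. Hazon, Dunne, Kraus and Wooldridge [8] studied ladders and balanced brackets, giving heuristics and hardness results for related problems. Bhaskar, Chaudhary and Dey [3] showed that ladders are optimal for a different objective, total match popularity, when outcomes are deterministic.

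**Balanced brackets.** This problem is NP-hard [11, 13], even for 0/1 matrices [1]. Vu, Altman and Shoham proved hardness for matrices that are monotone up to an additive error $\varepsilon>0$, and left the monotone case open.

To my knowledge, neither open case has since been resolved, and no polynomial algorithm was known even for finding the best ladder.

### New results

Let $c:N\to\mathbb R$ be a cost function. The organizer minimizes $\mathbb E[c(W)]$. To favour a player $v$, take $c(v)=0$ and $c(x)=1$ for $x\ne v$.

**Theorem 1.** For every $P$ and $c$, some ladder minimizes $\mathbb E[c(W)]$ over all policies. Such a ladder and its value can be computed with $O(n^2)$ arithmetic operations and comparisons, and in polynomial time for rational input.

The second result allows uncertainty and manipulation. In the **interval game**, each pair of players has an interval $[\ell_{xy},u_{xy}]\subseteq[0,1]$, with $\ell_{xy}=1-u_{yx}$. Each pair is controlled either by the organizer or by an adversary who maximizes $\mathbb E[c(W)]$. The organizer picks matches adaptively. Before each match, its controller sees the history and chooses the winning probability from the interval.

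**Theorem 2.** The interval game has a saddle point in which the organizer uses a fixed ladder and both sides use fixed probabilities. It can be computed with $O(n^2)$ operations.

**Theorem 3.** Suppose $0<p_{xy}<1$ for all $x\neq y$. A probability vector $w$ is the winner distribution of some policy if and only if
$$
\sum_{x\notin S}\frac{w_x}{\prod_{s\in S}p_{xs}}\ \ge\ 1
\qquad\text{for all }\varnothing\ne S\subsetneq N. \tag{1}
$$
Every such $w$ is achieved by a lottery over ladders.

**Theorem 4.** Consider balanced brackets and monotone $P$.

- **(a)** It is NP-complete to decide whether a given player can be made to win with at least a given probability. This holds even if the entries of $P$ have a common denominator bounded by a polynomial in $n$.
- **(b)** With entries written in binary, it is NP-hard to approximate the optimal probability within a factor $2^{n^\kappa}$, for every fixed integer $\kappa\geq1$. This holds even if $P$ is strictly monotone and all its entries lie in $(0,1)$.

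### Related techniques

Bhaskar, Chaudhary, Gupta, Jain and Seetharaman [4] study the worst-case number of matches won by popular players in a ladder. The central device in their Section 2 is to test a schedule against one kind of event: *an unwanted player takes over and wins every remaining match.* They need only that this event is possible.

Lemma 5 bounds the probability of a similar event. The resulting inequality (1) holds for every policy, and a ladder makes it tight along a whole chain of sets $S$. As in [4, Lemma 1.8], our algorithm keeps one number for each possible current champion. The step from tight chains to greedy optimality follows the conservation-law method from scheduling theory [2, 9].

The proof of Theorem 4 resembles that of [4, Lemma 2.1]: both view an outcome as an arborescence, and let a tight count force every match. We work with the binomial arborescences of Vassilevska Williams [11].

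## 2. The optimal policy

### The algorithm

We state the algorithm for arbitrary numbers $r_{xy}\in[0,1]$, without assuming $r_{xy}+r_{yx}=1$. Theorem 1 uses $r=p$.

Set $c_0=c$ and $S_0=\varnothing$. For $k=1,\dots,n$:

1. Choose $s_k\notin S_{k-1}$ minimizing $c_{k-1}$, breaking ties arbitrarily. Put $\gamma_k=c_{k-1}(s_k)$ and $S_k=S_{k-1}\cup\{s_k\}$.
2. For every $x\notin S_k$, put
$$
c_k(x)=\gamma_k+r_{xs_k}\bigl(c_{k-1}(x)-\gamma_k\bigr). \tag{2}
$$

Output the value $\gamma_n$ and the **greedy ladder** $s_n,s_{n-1},\dots,s_1$, in which $s_1$ enters last.

This takes $O(n^2)$ operations. All values stay in $[\min c,\max c]$. If $q$ is a common denominator of the input, then $q^{k+1}c_k(x)$ is an integer. So the bit complexity is polynomial.

*Example.* Take a favourite $v$ and opponents $a,b,d$, with
$$
p_{av}=0.2,\quad p_{bv}=0.5,\quad p_{dv}=0.9,\quad p_{ba}=1,\quad p_{da}=0.2,\quad p_{bd}=0.5.
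$$
The algorithm picks $v,a,d,b$, with $\gamma=(0,\,0.2,\,0.34,\,0.42)$. In the ladder $b,d,a,v$, the favourite wins with probability $0.58$.

### The last outsider

Fix $S\subsetneq N$, and call the players outside $S$ *outsiders*. Each match eliminates one player and the tournament ends with one survivor. Hence there is a first moment at which exactly one outsider is alive. Call this outsider $Y$.

**Lemma 5.** Suppose that whenever an outsider $x$ meets some $s\in S$, the conditional probability that $x$ wins, given the past, is at least $r_{xs}$. Then, for every policy and every outsider $x$,
$$
\Pr[W=x]\ \ge\ \Pr[Y=x]\prod_{s\in S}r_{xs}.
$$
In particular, if all these products are positive, then
$$
\sum_{x\notin S}\frac{\Pr[W=x]}{\prod_{s\in S}r_{xs}}\ \ge\ 1.
$$

*Proof.* Consider any history after which the survivors are $\{x\}\cup A$, with $A\subseteq S$. We claim that $x$ wins the tournament with conditional probability at least $\prod_{s\in A}r_{xs}$.

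Use induction on $|A|$. The claim is trivial for $A=\varnothing$. Otherwise, condition on the choice of the next match.

- If $x$ meets $a\in A$, then $x$ wins the tournament with probability at least $r_{xa}\prod_{s\in A\setminus\{a\}}r_{xs}$.
- If two members of $A$ meet, one factor disappears from the product. This cannot decrease it, since every factor lies in $[0,1]$.

This proves the claim. Apply it at the moment $Y$ is determined, and use $\prod_{s\in A}r_{xs}\ge\prod_{s\in S}r_{xs}$. The second assertion follows from $\sum_{x\notin S}\Pr[Y=x]=1$. ∎

### Decomposing the cost

For $1\le k<n$ and $x\notin S_k$, define
$$
\Delta_k=\gamma_{k+1}-\gamma_k,\qquad \pi_k(x)=\prod_{s\in S_k}r_{xs}.
$$
By (2) and the choice of $s_k$, we have $c_k(x)\ge\gamma_k$. Hence $\Delta_k\ge0$. Let $J=\{k:\Delta_k>0\}$.

**Lemma 6.** If $k\in J$ and $x\notin S_k$, then $\pi_k(x)>0$. Moreover, every player $x$ satisfies
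$$
c(x)\ \ge\ \gamma_1+\sum_{k\in J:\ x\notin S_k}\frac{\Delta_k}{\pi_k(x)}. \tag{3}
$$

*Proof.* Put $g_k(x)=c_k(x)-\gamma_k$ for $k\geq1$. Also put $g_0(x)=c(x)-\gamma_1$, $\Delta_0=0$ and $\pi_0(x)=1$. For $k\ge1$ and $x\notin S_k$, equation (2) and the choice of $s_{k+1}$ give
$$
g_k(x)=r_{xs_k}\bigl(g_{k-1}(x)-\Delta_{k-1}\bigr),
\qquad g_k(x)\ge\Delta_k. \tag{4}
$$
Therefore $\Delta_k\le g_k(x)\le\pi_k(x)g_0(x)$, which proves the first assertion.

If the sum in (3) is empty, then (3) holds because $\gamma_1=\min c$. Otherwise let $j$ be the largest index in the sum. Then $\pi_k(x)>0$ for all $k\le j$. Divide the recurrence in (4) by $\pi_k(x)$ and sum over $k=1,\dots,j$. This gives
$$
g_0(x)=\frac{g_j(x)}{\pi_j(x)}+\sum_{k=1}^{j-1}\frac{\Delta_k}{\pi_k(x)}
\ \ge\ \sum_{k=1}^{j}\frac{\Delta_k}{\pi_k(x)},
$$
which is (3). ∎

### Optimality

In a match between $s_i$ and $s_j$ with $i>j$, call $s_i$ the *less wanted* player, and call $r_{s_is_j}$ its *nominal probability*.

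**Proposition 7.**

- **(a)** If in every match the less wanted player wins with conditional probability at least its nominal probability, then every policy has $\mathbb E[c(W)]\ge\gamma_n$.
- **(b)** If in every match the less wanted player wins with conditional probability at most its nominal probability, then the greedy ladder has $\mathbb E[c(W)]\le\gamma_n$.

*Proof.* (a) Put $w_x=\Pr[W=x]$. The hypothesis of Lemma 5 holds for each $S_k$ with $k<n$. Lemmas 6 and 5 give
$$
\sum_x w_xc(x)
\ \ge\ \gamma_1+\sum_{k\in J}\Delta_k\sum_{x\notin S_k}\frac{w_x}{\pi_k(x)}
\ \ge\ \gamma_1+\sum_{k\in J}\Delta_k
\ =\ \gamma_n. \tag{5}
$$

(b) Suppose $x\notin S_k$ is the champion and the challengers $s_k,\dots,s_1$ remain. We show by induction on $k$ that the conditional expected cost is at most $c_k(x)$. This is clear for $k=0$.

For $k\ge1$, player $x$ wins the next match with some probability $q\le r_{xs_k}$. Since $c_{k-1}(x)\geq\gamma_k$, the expected cost is at most
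$$
q\,c_{k-1}(x)+(1-q)\,c_{k-1}(s_k)
=\gamma_k+q\bigl(c_{k-1}(x)-\gamma_k\bigr)\le c_k(x).
$$
At the start of the ladder, this bound is $c_{n-1}(s_n)=\gamma_n$. ∎

**Proof of Theorem 1.** Take $r=p$. Both parts of Proposition 7 apply. ∎

## 3. Consequences

**Proof of Theorem 2.** Set $r_{xy}=u_{xy}$ on pairs controlled by the adversary, and $r_{xy}=\ell_{xy}$ on pairs controlled by the organizer. Run the algorithm. Let each side give the less wanted player its nominal probability in every match that it controls. Let the organizer also use the greedy ladder.

If the adversary follows this strategy, the hypothesis of Proposition 7(a) holds whatever the organizer does, because the organizer cannot go below $\ell_{xy}$. If the organizer follows it, the hypothesis of Proposition 7(b) holds whatever the adversary does, because the adversary cannot exceed $u_{xy}$. So the two strategies form a saddle point of value $\gamma_n$. ∎

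The interval game covers three models from the literature.

- The worst-case uncertain matches of [4] are intervals $[0,1]$ controlled by the adversary.
- The estimation errors of Chatterjee, Ibsen-Jensen and Tkadlec [5] are adversarial intervals around $p_{xy}$.
- A player $x$ who will throw matches for the organizer gives intervals $[0,p_{xy}]$ controlled by the organizer. Between two such players the interval is $[0,1]$.

Adaptive match throwing is PSPACE-hard on a *prescribed* unbalanced bracket [6]. Theorem 2 shows that it becomes polynomial when the coalition also designs the bracket.

**Proof of Theorem 3.** Necessity is Lemma 5. For sufficiency, let $H$ be the convex hull of the winner distributions of ladders, and let $w$ be a probability vector satisfying (1).

For any $c$, calculation (5) applies to $w$ and gives $c\cdot w\ge\gamma_n$. The greedy ladder has cost $\gamma_n$, so $c\cdot w\ge\min_{z\in H}c\cdot z$. Thus no hyperplane strictly separates $w$ from the polytope $H$, and $w\in H$. ∎

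**Corollary 8.** If $P$ is monotone, an optimal policy for a favourite $v$ is the ladder that lists the other players from strongest to weakest, followed by $v$.

*Proof.* We have $s_1=v$, and $c_1(x)=p_{xv}$ is nondecreasing in the strength of $x$. By (2) and induction, $c_k(x)-\gamma_k$ is a product of two nonnegative, nondecreasing functions of the strength of $x$. So at every later step the algorithm may choose the weakest remaining player. ∎

## 4. Balanced brackets with monotone probabilities

We now prove Theorem 4. Membership in NP holds because the winning probabilities in a given bracket can be computed bottom-up in polynomial time [13].

### Forcing a unique winning outcome

Let $n=2^k$. The **binomial tree** $\mathcal T_k$ has a root of *order* $k$, and every node of order $j$ has $j$ children, of orders $0,\dots,j-1$. Nodes at depth $i\geq1$ correspond to sequences $k>j_1>\dots>j_i\ge0$, where $j_i$ is the order of the node. So there are $\binom ki$ nodes at depth $i$, and $\binom{k-1-j}{i-1}$ of them have order $j$.

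Given an outcome of a balanced bracket, make each player the parent of the players it defeated. This labels $\mathcal T_k$ bijectively, and a player's order is its number of wins. Conversely, every bijective labelling comes from some bracket and outcome [11]. To see this, cut the edge from the root to its child of order $k-1$, and recurse on the two copies of $\mathcal T_{k-1}$.

Partition the players into layers $L_0=\{v\},L_1,\dots,L_k$, with $|L_i|=\binom ki$. A **level labelling** of $\mathcal T_k$ is one that places $L_i$ at depth $i$ for every $i$.

**Lemma 9.** Suppose $p_{xy}=0$ whenever $x\in L_i$, $y\in L_j$ and $j\ge i+2$. Then the maximum winning probability of $v$ over balanced brackets equals
$$
\max_{\text{level labellings}}\ \prod_{x\text{ parent of }y}p_{xy}.
$$

*Proof.* Consider an outcome of positive probability in which $v$ wins. From parent to child, the layer increases by at most one. So each player's layer is at most its depth. The sum of all layers equals the sum of all depths, so layer equals depth for every player. The outcome therefore gives a level labelling.

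In particular, every match is won by the player from the lower layer. For a fixed bracket, this rule determines the outcome bottom-up. So each bracket has at most one outcome of positive probability in which $v$ wins, and its probability is the product above for some level labelling. Conversely, every level labelling is an outcome of some bracket, and $v$ wins in it. ∎

### The reduction

We reduce from Exact Cover by 3-Sets, which is NP-complete [7]. The input is a set $U$ of size $3t$ and three-element subsets $X_1,\dots,X_m$, where we may assume $1\le t\le m$. The question is whether $t$ of the subsets cover $U$.

Put $h=\lceil\log_2m\rceil$ and $k=2h+5$, so that $n\le128m^2$. The instance is encoded in three layers:
$$
A=L_{h+1},\qquad B=L_{h+2},\qquad C=L_{h+3}.
$$
At depth $h+1$ there are $\binom{2h}h\ge2^h\ge m$ nodes of order 4, and $\binom{2h+3}h\ge m$ nodes of order 1. Also $|B|=|C|\ge\binom52\binom{2h}h\ge10m$. So the following choices are possible.

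- **Layer $A$.** Name its players $a_1,\dots,a_{|A|}$. Let $\rho(a_1)\le\dots\le\rho(a_{|A|})$ be the sorted list of orders of the nodes at depth $h+1$. Declare *admissible* exactly $t$ players with $\rho=4$ and $m-t$ players with $\rho=1$.
- **Layer $B$.** It contains *set players* $b_1,\dots,b_m$, with $\iota(b_j)=j$. Its other players have $\iota=0$.
- **Layer $C$.** It contains the elements of $U$, together with other players.

Number the players from weakest to strongest by $\operatorname{pos}:N\to\{1,\dots,n\}$. Lower layers come first. Within $A$, sort by index, and within $B$, sort by $\iota$. Break all remaining ties arbitrarily.

For $x\in L_i$ and $y\in L_{i+1}$, define a penalty $f(x,y)\in\{0,1\}$. It equals 1 in exactly two cases:

- $y$ is a set player and $x$ is not admissible;
- $y\in U$ and $x$ is not a set player $b_j$ with $y\in X_j$.

Put $I=m(m+1)/2$ and $M=(k+1)I+1$. On the same pairs, define integer weights
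$$
d(x,y)=
\begin{cases}
-Mi+\rho(a_i)\,\iota(y)+f(x,y)&\text{if }x=a_i\in A,\\
-\iota(x)+f(x,y)&\text{if }x\in B,\\
0&\text{otherwise.}
\end{cases}
$$

**Lemma 10.** For fixed $y$, the weight $d(x,y)$ is nonincreasing in $\operatorname{pos}(x)$.

*Proof.* In $A$, increasing $i$ lowers the first term by at least $M$. The sum of the other two terms lies in $[0,km+1]\subseteq[0,M]$.

In $B$, all players with $\iota=0$ have equal weights. Increasing $\iota$ lowers the first term by at least 1, while $f\in\{0,1\}$. In the other layers the weights are constant. ∎

The *weight* of a level labelling is the sum of $d$ over its edges. Put
$$
R=\sum_i i\,\rho(a_i),\qquad D=-MR+I.
$$

**Lemma 11.** Every level labelling has weight at least $D$. Weight $D$ is attained if and only if there is an exact cover.

*Proof.* Let $o(x)$ be the order of the node labelled $x$, which is also its number of children. Let $\Phi\ge0$ be the sum of the penalties over all edges. The weight equals
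$$
-M\sum_i i\,o(a_i)
+\sum_{j=1}^m j\,\bigl[\rho(\operatorname{parent}(b_j))-o(b_j)\bigr]
+\Phi. \tag{6}
$$
The sequence $(o(a_i))$ is a rearrangement of the sorted sequence $(\rho(a_i))$.

Suppose first that the two sequences differ. Swapping an inverted pair strictly increases $\sum_i i\,o(a_i)$, so this sum is at most $R-1$. The middle sum in (6) is at least $-kI$. Hence the weight is at least $-MR+M-kI=D+1$.

Now suppose that $o=\rho$ on $A$. A child has smaller order than its parent, so each square bracket in (6) is at least 1. Hence the weight is at least $D$. Equality holds exactly when $\Phi=0$ and each set player has order one less than its parent.

If equality holds, every set player has an admissible parent. Those whose parent has order 1 are leaves. Each of the $t$ admissible players of order 4 has only one child of order 3. So at most $t$ set players have children. Since $\Phi=0$, every element of $U$ is a child of a set player whose set contains it. Thus at most $t$ sets cover $U$.

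Conversely, take an exact cover and build a labelling as follows.

1. Place $A$ so that $o=\rho$.
2. Make the $t$ chosen set players the order-3 children of the admissible players of order 4.
3. Give each chosen set player its three elements as children.
4. Make the other $m-t$ set players the children of the admissible players of order 1.
5. Fill the remaining nodes arbitrarily, respecting layers.

This labelling meets the conditions for equality, so its weight is $D$. ∎

### From weights to monotone probabilities

Put $K=2\max|d|+1$ and
$$
e(x,y)=d(x,y)+K\operatorname{pos}(y).
$$
These are positive integers bounded by a polynomial in $n$. They are nonincreasing in $\operatorname{pos}(x)$ by Lemma 10, and increasing in $\operatorname{pos}(y)$ by the choice of $K$.

Every player except $v$ is a child exactly once. So replacing $d$ by $e$ adds the same amount to the weight of every level labelling. Put $E=D+K(2+3+\dots+n)$. By Lemma 11:

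> **(★)** The minimum $e$-weight of a level labelling is $E$ if there is an exact cover, and at least $E+1$ otherwise.

Let $\varphi$ be a decreasing function that maps the values of $e$ into $(0,1/2]$. For $x\in L_i$ and $y\in L_j$ with $j\ge i$, set
$$
p_{xy}=
\begin{cases}
1/2&\text{if }j=i,\\
\varphi(e(x,y))&\text{if }j=i+1,\\
0&\text{if }j\ge i+2,
\end{cases}
\qquad p_{yx}=1-p_{xy}.
$$

This matrix is monotone. Indeed, fix $x\in L_i$ and let $y$ run from weakest to strongest. Then $p_{xy}$ takes these values in turn:

1. the value 1 on the layers below $L_{i-1}$;
2. the nonincreasing values $1-\varphi(e(y,x))\in[1/2,1)$ on $L_{i-1}$;
3. the value $1/2$ on $L_i$;
4. the decreasing values $\varphi(e(x,y))\in(0,1/2]$ on $L_{i+1}$;
5. the value 0 on all higher layers.

The matrix also satisfies the hypothesis of Lemma 9.

**Proof of Theorem 4(a).** Let $Q=(n\max e)^2$ and $\varphi(z)=\frac12(1-z/Q)$. All entries of $P$ have denominator $2Q$, which is polynomial in $n$.

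A level labelling of $e$-weight $\sigma$ has $\sigma^2\le Q$. Therefore
$$
1-\frac\sigma Q
\ \le\ \prod_{\text{edges}}\Bigl(1-\frac{e(x,y)}Q\Bigr)
\ \le\ \exp\Bigl(-\frac\sigma Q\Bigr)
\ \le\ 1-\frac\sigma Q+\frac1{2Q}.
$$
By (★) and Lemma 9, $v$ can win with probability at least $2^{-(n-1)}(1-E/Q)$ if and only if there is an exact cover. ∎

**Proof of Theorem 4(b).** Let $\theta=2^{-n^\kappa-3}$ and $\varphi(z)=\theta^z$. By (★) and Lemma 9, the optimum is $\theta^E$ if there is an exact cover, and at most $\theta^{E+1}$ otherwise. We may assume $E\ge1$, since otherwise (★) already rules out a cover.

To make the matrix strictly monotone, put $\eta=\theta^{E+1}/n$ and
$$
p'_{xy}=(1-\eta)\,p_{xy}+\eta\Bigl(\frac12+\frac{\operatorname{pos}(x)-\operatorname{pos}(y)}{2n}\Bigr).
$$
The new matrix is strictly monotone, has entries in $(0,1)$, and has polynomial bit length.

Each entry changes by at most $\eta$. Coupling the matches one at a time shows that each bracket's winning probability changes by at most $n\eta=\theta^{E+1}$. So the new optimum is at least $(1-\theta)\theta^E$ if there is an exact cover, and at most $2\theta^{E+1}$ otherwise. The ratio of these bounds is at least $1/(4\theta)>2^{n^\kappa}$. ∎

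The optimal probabilities in these instances are exponentially small. Theorem 4 therefore does not rule out good additive approximations for monotone matrices.
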